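\documentclass{amsart}
\usepackage{amssymb,mathtools}
\usepackage[british]{babel}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\zf}{\mathbf{ZF}+\mathbf{DC}}
\newcommand{\ad}{\mathbf{ZF}+\mathbf{DC}+\mathbf{AD}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Lim}{\operatorname{Lim}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\F}{\mathbb F}
\newcommand{\Pt}{\mathbb P}

\title{The inevitability of Bachmann-Howard collapsing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that Bachmann-Howard collapsing is, in a precise sense, the only way to obtain ordinals from a normal function. Assume the axiom of determinacy. Then any map from normal functions on $\omega_1$ to countable ordinals is given, on almost all arguments, by a finite term built from dilators and their collapsing functions. Any local operation on normal functions is equivalent to one that forms the Bachmann-Howard fixed points of a single dilator, and these operations are well-ordered in type~$\omega_2$. This is an analogue of Martin's conjecture, with normal functions in place of Turing degrees. We also identify the ultrapower of $\omega_1$ by the strong partition measure as a minimal Bachmann-Howard fixed point.
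\end{abstract}

\keywords{Bachmann-Howard fixed points, dilators, normal functions, natural well-orders, Martin's conjecture, determinacy, strong partition property}
\subjclass[2020]{03F15, 03E60, 03E10, 03E02}

\maketitle

\section{Introduction}

Systems of ordinal notations are typically generated by operations on normal functions. One begins with $\alpha\mapsto\omega^\alpha$ and passes to ever thinner subsets of its range, by taking fixed points, intersections and diagonal intersections. The operations that occur in practice line up in a single well-ordered hierarchy, which originates with O.~Veblen~\cite{veblen} and H.~Bachmann~\cite{bachmann}. Whether there is a mathematical reason for this is one aspect of the problem of natural well-orders (see~\cite{crossley-kister}).

A first indication comes from the following result. It obtains four notation systems with rather different definitions from one construction, which we recall below.

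\begin{theorem}[A.~Freund~\cite{freund-predicative}]\label{thm:freund}
For any linear order $X$, the orders $\omega^{\omega^X}$, $\varepsilon_X$, $\varphi(1+X)0$ and $\Gamma_X$ are minimal Bachmann-Howard fixed points of the transformations that send $Y$ to
\begin{equation*}
1+(1+X)\times Y,\qquad 1+Y^2+X,\qquad 1+(Y+X)\times Y,\qquad 1+2\times Y^2+X,
\end{equation*}
respectively.
\end{theorem}

Freund deduces that arithmetical transfinite recursion and three further axioms of reverse mathematics are equivalent to simple collapsing principles. Which other constructions admit a description of this kind? We will prove that all of them do, provided that the construction accepts an arbitrary normal function as its starting point and that we only consider starting points of sufficiently fast growth. As in Martin's conjecture on the Turing degrees, pathologies are ruled out by the axiom of determinacy~($\mathbf{AD}$).

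We will use the dilators of J.-Y.~Girard~\cite{girard} in the following concrete form.

\begin{definition}
A denotation system $D$ consists of a set of symbols with finite arities and, for each linear order $Y$, of a linear order on
\begin{equation*}
D(Y)=\{\sigma(y_1,\dots,y_n)\,|\,\sigma\text{ is an $n$-ary symbol and }y_1<_Y\dots<_Yy_n\}.
\end{equation*}
The outcome of a comparison must depend only on the two symbols and on the relative order of their arguments. The support of $\sigma(y_1,\dots,y_n)$ is $\{y_1,\dots,y_n\}$. We call $D$ a dilator if it has countably many symbols and $D(Y)$ is well-founded for each well-order~$Y$.
\end{definition}

\begin{definition}[\cite{freund-equivalence,freund-predicative}]\label{def:collapse}
A Bachmann-Howard collapse is a map $\vartheta:D(Y)\to Y$ with the following properties:
\begin{enumerate}[label=(\roman*)]
\item if $\sigma<\tau$ and all elements of $\supp(\sigma)$ lie below $\vartheta(\tau)$, then $\vartheta(\sigma)<\vartheta(\tau)$,
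\item all elements of $\supp(\sigma)$ lie below $\vartheta(\sigma)$.
\end{enumerate}
When such a map exists, $Y$ is a Bachmann-Howard fixed point of~$D$. It is minimal if it embeds into every Bachmann-Howard fixed point of~$D$.
\end{definition}

Write $\Omega=\omega_1$. A normal function on $\Omega$ is determined by its range, which is closed and unbounded. By a \emph{club} we will mean a closed unbounded subset of $\Omega$ whose elements have the form $\omega^\gamma$ with $\gamma>0$. We write $\Lim(C)$ for the set of limit points of a club $C$ and put $C_{>\beta}=\{\gamma\in C\,|\,\gamma>\beta\}$. The classical operations on normal functions are local in the following sense.

\begin{definition}
A derivative is a map $\partial$ that sends each club $C$ to a club $\partial C\subseteq C$, such that
\begin{equation*}
C\cap(\beta,\alpha]=C'\cap(\beta,\alpha]\quad\Rightarrow\quad(\alpha\in\partial C\,\Leftrightarrow\,\alpha\in\partial C')
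\end{equation*}
holds whenever $\beta<\alpha$. We write $\partial\leq\partial'$ if there is a club $C_0$ with $\partial'C\subseteq\partial C$ for all clubs $C\subseteq C_0$. If $\partial'\leq\partial$ holds as well, then $\partial$ and $\partial'$ are called equivalent.
\end{definition}

No monotonicity or functoriality is required. Each dilator $D$ yields a derivative~$\partial_D$, where $\partial_DC$ consists of those $\alpha\in C$ that admit, for every $\beta<\alpha$, a Bachmann-Howard collapse $D(\alpha)\to\alpha$ with values in~$C_{>\beta}$. Our first main result, to be proved in Section~\ref{sect:derivatives}, says that there are no other examples.

\begin{theorem}[$\ad$]\label{thm:derivatives}\leavevmode
\begin{enumerate}[label=(\alph*)]
\item Every derivative is equivalent to $\partial_D$ for some dilator~$D$.
\item Up to equivalence, the derivatives are well-ordered by $\leq$ in order type~$\omega_2$. The least one is the identity, and the successor of $\partial$ is $C\mapsto\Lim(\partial C)$.
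\end{enumerate}
\end{theorem}

At limit stages one finds intersections and diagonal intersections, just as in Bachmann's construction (Proposition~\ref{prop:hierarchy}). For orientation, the following table lists some familiar derivatives with a corresponding dilator and their rank. Here $C^{(\beta)}$ is the $\beta$-th stage of the Veblen hierarchy over~$C$. The table will not be used later.
\begin{center}
\def\arraystretch{1.6}\tabcolsep=14pt
\begin{tabular}{lll}\hline
the limit points of $C$ & $Y\mapsto 1$ & $1$\\ \hline
the fixed points of the enumeration of $C$ & $Y\mapsto Y$ & $\Omega$\\ \hline
the $\alpha\in C$ with $\alpha\in C^{(\beta)}$ for all $\beta<\alpha$ & $Y\mapsto Y^2$ & $\Omega^2$\\ \hline
\end{tabular}
\end{center}
\medskip
In the presence of choice and large cardinals, the classification applies to all definable derivatives (Corollary~\ref{cor:zfc}).

Locality can be dropped if one admits nested collapses. Given a dilator $D$ and a club~$C$, define $\vartheta^D_C:D(\Omega)\to C$ by the recursion
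\begin{equation}\tag{$\star$}\label{eq:theta}
\vartheta^D_C(\sigma)=\min\{\gamma\in C\,|\,\sigma\in D(\gamma)\text{ and }\vartheta^D_C(\tau)<\gamma\text{ for all }\tau\in D(\gamma)\text{ with }\tau<\sigma\},
\end{equation}
which relativizes the usual definition of the $\vartheta$-function (cf.~\cite{rathjen-weiermann}). Let $|\sigma|^D_\gamma$ denote the position of $\sigma$ in the well-order~$D(\gamma)$.

\begin{definition}
The collapsing terms form the smallest class of maps from clubs to countable ordinals that contains the constant~$0$ and satisfies the following: if $t_0,\dots,t_n$ are collapsing terms and $\sigma$ is an $n$-ary symbol of a dilator~$D$, then
\begin{equation*}
C\mapsto|\sigma(t_1(C),\dots,t_n(C))|^D_{t_0(C)}\qquad\text{and}\qquad C\mapsto\vartheta^D_C(\sigma(t_1(C),\dots,t_n(C)))
\end{equation*}
are collapsing terms as well (with value $0$ where the expression is ill-formed).
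\end{definition}

A club has the \emph{correct type} if there is a function that assigns a strictly increasing cofinal $\omega$-sequence to each of its isolated points. We say that a property holds for \emph{almost all} $C$ if there is a club $C_0$ such that it holds for all clubs $C\subseteq C_0$ of the correct type. Under determinacy this defines an ultrafilter, which is known as the strong partition measure (see Section~\ref{sect:determinacy}). A \emph{functional} is an arbitrary map from the clubs of the correct type into~$\Omega$. The following is proved in Section~\ref{sect:terms}.

\begin{theorem}[$\ad$]\label{thm:terms}
For every functional $\Phi$ there is a collapsing term~$t$ such that $\Phi(C)=t(C)$ holds for almost all~$C$.
\end{theorem}

This covers constructions that look nothing like an ordinal notation system. An example is the least $\alpha\in C$ such that $L_\alpha[C]$ is a model of $\mathbf{ZF}$ with a predicate for~$C\cap\alpha$.

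The functionals modulo almost everywhere equality form a well-order~$\F$, the ultrapower of $\Omega$ by the strong partition measure. It admits a characterization in the style of Theorem~\ref{thm:freund}. Let $U(Y)$ be the image of $\Omega$ in the iterated ultrapower by the club measure along~$Y$ (an explicit definition is given in Section~\ref{sect:terms}).

\begin{theorem}[$\ad$]\label{thm:ultrapower}
The order $\F$ is a minimal Bachmann-Howard fixed point of the transformation $Y\mapsto U(Y+1)$.
\end{theorem}

Let us now place these results in context. Martin's conjecture predicts, in particular, that the Turing invariant functions above the identity are prewellordered on a cone, with the Turing jump as successor. For uniformly invariant functions the conjecture is a theorem of J.~Steel and T.~Slaman~\cite{steel,slaman-steel}. A proof-theoretic counterpart for the consistency operator has been developed by A.~Montalb\'an and J.~Walsh~\cite{montalban-walsh}. In Theorem~\ref{thm:derivatives}, the subclubs of a given club play the role of a cone. Particular hierarchies of operations on normal functions have been studied by P.~Aczel~\cite{aczel} and, in connection with reverse mathematics, in~\cite{freund-rathjen,pakhomov-walsh,afw}. We are not aware of a previous result that classifies all such operations. Two limitations should be stressed. Our theorems concern sufficiently thin clubs and say nothing about a particular one, such as the range of $\alpha\mapsto\omega^\alpha$. Also, the dilators that we obtain need not be computable, and we claim no equivalences over a weak base theory.

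The strong partition property of $\omega_1$ is due to D.~Martin (see~\cite{jackson}), and the associated ultrapowers were studied by J.~Henle~\cite{henle}. W.~Chan and S.~Jackson~\cite{chan-jackson} have shown that every functional is almost everywhere continuous (see also their work with N.~Trang~\cite{cjt}). We recover this result in Theorem~\ref{thm:normal-form}(c), and the partition in the last case of that proof is of a kind familiar from their work. We believe that the bound $\F<\omega_{\omega+1}$ is known from work of Chan, and we claim no novelty for it. To our knowledge, the exact description in Theorem~\ref{thm:ultrapower} is new.

The central step in all proofs is Theorem~\ref{thm:bounded}, which bounds any functional by the first Bachmann-Howard fixed point of a single dilator. It uses a game that is modelled on those of R.~Solovay and Martin. Turning a strategy into a dilator by means of a search tree is also a known technique, which appears in the Kunen tree (see~\cite{jackson}) and in boundedness theorems for dilators (cf.~\cite{kechris-woodin}). The new ingredient is Proposition~\ref{prop:search}, where a collapsing function steers the search.

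\section{Collapsing and search trees}\label{sect:search}

The aim of this section is to show that a large class of continuous transformations is dominated by collapsing functions. We do not yet use determinacy.

First note that the minimum in~(\ref{eq:theta}) exists, because $\Omega$ is regular and $D(\gamma)$ is countable for~$\gamma<\Omega$. For the same reason,
\begin{equation*}
C^D:=\{\gamma\in C\,|\,\vartheta^D_C(\sigma)<\gamma\text{ for all }\sigma\in D(\gamma)\}
\end{equation*}
is unbounded. It is closed since supports are finite. We omit the superscript of $\vartheta^D_C$ when $D$ is clear from the context.

\begin{lemma}[$\zf$]\label{lem:theta}
The function $\vartheta_C$ is a Bachmann-Howard collapse, and we have the following:
\begin{enumerate}[label=(\alph*)]
\item If $\vartheta:D(\alpha)\to\alpha$ with $\alpha\leq\Omega$ is a Bachmann-Howard collapse with values in~$C$, then $\vartheta_C(\sigma)\leq\vartheta(\sigma)$ holds for all $\sigma\in D(\alpha)$. Hence $\alpha\in C$ lies in $C^D$ precisely if such a collapse exists, and $C'\subseteq C$ entails $\vartheta_C(\sigma)\leq\vartheta_{C'}(\sigma)$.
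\item For $\gamma\in C\backslash C^D$ we have $\gamma=\vartheta_C(\sigma)$, where $\sigma$ is the least element of $D(\gamma)$ with $\vartheta_C(\sigma)\geq\gamma$.
\item If $C\cap(\gamma+1)=C'\cap(\gamma+1)$ and $\vartheta_C(\sigma)\leq\gamma$, then $\vartheta_{C'}(\sigma)=\vartheta_C(\sigma)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The conditions from Definition~\ref{def:collapse} can be read off from~(\ref{eq:theta}). For~(a) we use induction on~$\sigma$. Put $\gamma=\vartheta(\sigma)\in C$, so that $\sigma\in D(\gamma)$. Any $\tau<\sigma$ in $D(\gamma)$ satisfies $\vartheta_C(\tau)\leq\vartheta(\tau)<\gamma$. So $\gamma$ belongs to the set in~(\ref{eq:theta}). In the situation of~(b), the ordinal $\gamma$ belongs to that set by the minimality of~$\sigma$, which yields $\vartheta_C(\sigma)\leq\gamma$. Claim~(c) is proved by induction on~$\sigma$, simultaneously with the version in which $C$ and $C'$ are interchanged. The induction hypothesis ensures that the sets in~(\ref{eq:theta}) for $C$ and $C'$ have the same elements up to~$\gamma$.
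\end{proof}

Part~(a) allows us to write
\begin{equation*}
\partial_DC=\{\alpha\in C\,|\,\alpha\in(C_{>\beta})^D\text{ for all }\beta<\alpha\}.
\end{equation*}
As a diagonal intersection, this is a club. The defining condition only needs to be checked for large $\beta<\alpha$. Thus $\partial_D$ is indeed a derivative.

Next, we describe a supply of dilators that are coded by reals. Consider finite sequences with entries in $\mathbb N\times Y^2$, for a linear order~$Y$. The \emph{pattern} of such a sequence records its number components and the relative order of its components from~$Y$. There are countably many patterns, so any $z\in2^{\mathbb N}$ can be viewed as a set of patterns. We then call $z$ a \emph{code}. Let $T_z(Y)$ be the tree of those sequences whose non-empty initial segments all have their pattern in~$z$. For $\beta<\Omega$ we put
\begin{equation*}
F_z(\beta)=\begin{cases}
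\text{the rank of the root of $T_z(\beta)$} & \text{if this tree is well-founded},\\
\infty & \text{otherwise}.
\end{cases}
\end{equation*}
The function $F_z$ is weakly increasing. We say that $z$ is \emph{total} if $F_z$ does not assume the value~$\infty$. In this case $T_z(Y)$ is well-founded for every well-order~$Y$, as a branch involves only countably many elements. With the Kleene-Brouwer order, in which proper extensions are smaller, $T_z$ then becomes a dilator with patterns as symbols. Writing $|X|$ for the order type of a well-order~$X$, we have $F_z(\beta)\leq|T_z(\beta)|$. A total code also determines the club
\begin{equation*}
\Cl(z)=\{\gamma<\Omega\,|\,\gamma>\omega\text{ is a power of $\omega$ and $F_z(\beta)<\gamma$ for all }\beta<\gamma\}.
\end{equation*}

Codes arise as follows. Suppose that we look for an infinite sequence in $\mathbb N\times Y^2$ that meets countably many requirements. Assume that each requirement is evaluated by inspecting finitely many entries, and that the elements of $Y$ are only used in comparisons with each other. The associated \emph{search tree} consists of the finite sequences that do not allow us to evaluate any requirement as false. It has the form $T_z(Y)$ for a code $z$ that is independent of~$Y$, and its branches are the desired sequences. Several sequences of natural numbers can be merged into the number components.

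A linear order on $\mathbb N$ will be identified with the sequence whose $n$-th entry locates $n$ relative to $0,\dots,n-1$. We agree that an entry above $n$ is read as~$n$, so that every sequence represents a linear order. Call such an order \emph{$\beta$-sound} if it is well-founded or has an initial segment of type~$\beta+1$. This property is inherited by smaller ordinals, and it holds for all $\beta<\Omega$ precisely if the order is well-founded.

The following result concerns well-ordering principles of type two, which transform a code $z$ into a linear order~$w(z)$. The hypothesis says that the well-founded part of $w(z)$ cannot end before $z$ itself has failed.

\begin{proposition}[$\zf$]\label{prop:search}
Let $z\mapsto w(z)$ be a continuous map from codes to linear orders on~$\mathbb N$. Assume that $w(z)$ is $\beta$-sound whenever $F_z(\beta')<\infty$ holds for all $\beta'<\beta$, where $\beta<\Omega$. Then there is a dilator $D$ with
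\begin{equation*}
|w(z)|<\min C^D
\end{equation*}
for every total code $z$ and every club $C\subseteq\Cl(z)$.
\end{proposition}
\begin{proof}
Fix a list $(k_j,s_j)_{j\in\mathbb N}$ of all pairs that consist of a number and a finite sequence with entries in $\mathbb N\times\mathbb N^2$. Allowing repetitions, we may assume that $k_j$ and all numbers in $s_j$ are at most~$j$. Given $\rho_0,\rho_1,\ldots\in Y$, let $s[\rho]$ result from $s$ when each entry $(c,i,i')$ is replaced by $(c,\rho_i,\rho_{i'})$.

Let $D(Y)$ be the search tree for a code $z$, a set $L\subseteq\mathbb N$, numbers $m_n$ and elements $\rho_n,r_n\in Y$. The $n$-th entry of a node specifies $z(n)$, the truth value of $n\in L$, and the objects $m_n,\rho_n,r_n$. With $w=w(z)$, the requirements are as follows:
\begin{enumerate}[label=(\arabic*)]
\item $m_{n+1}<_wm_n$,
\item if $n\notin L$, then $m_n\leq_wn$,
\item if $n,n'\in L$ and $n<_wn'$, then $\rho_n<\rho_{n'}$,
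\item if $k_i=k_j$, the sequence $s_j$ properly extends $s_i$, and $s_j[\rho]$ lies in the tree $T_z(\{y\in Y\,|\,y<\rho_{k_j}\})$, then $r_j<r_i$.
\end{enumerate}
As $z\mapsto w(z)$ is continuous, each instance is evaluated by finitely many entries.

To see that $D$ is a dilator, assume that $D(\alpha)$ has a branch for some ordinal~$\alpha$. Let $\beta<\Omega$ be the order type of $X=\{\rho_n\,|\,n\in\mathbb N\}$. Any $\beta'<\beta$ is isomorphic to $X\cap\rho_k$ for some~$k$. The initial segments of a branch through $T_z(X\cap\rho_k)$ could be written as $s_{j(l)}[\rho]$, where $k_{j(l)}=k$ and $s_{j(l+1)}$ properly extends~$s_{j(l)}$. By~(4) this would yield a descending sequence of ordinals~$r_{j(l)}$. So we have $F_z(\beta')<\infty$ for all $\beta'<\beta$, which means that $w$ is $\beta$-sound. Since $w$ is ill-founded by~(1), it has an initial segment of type $\beta+1$. This segment cannot contain any~$m_n$. By~(2) it is contained in~$L$, and by~(3) it embeds into $X\cong\beta$, which is impossible.

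Now let $z$ be total, so that $w=w(z)$ is a well-order, and consider a club $C\subseteq\Cl(z)$. The root $t_0$ of $D(\Omega)$ has empty support, which yields $\vartheta_C(t_0)<\min C^D$. Thus it suffices to show $|w|\leq\vartheta_C(t_0)$. Assuming the contrary, we construct nodes $t_n\in D(\Omega)$ of length $n$ such that the ordinals $\gamma_n:=\vartheta_C(t_n)$ satisfy
\begin{equation*}
|w|>\gamma_0>\gamma_1>\gamma_2>\dots.
\end{equation*}
This will be the desired contradiction. Write $|n|_w$ for the position of $n$ in~$w$. To obtain $t_{n+1}$, we extend $t_n$ by the actual value $z(n)$ and the following data:
\begin{itemize}
\item The number $m_n$ is determined by $|m_n|_w=\gamma_n$.
\item If $|n|_w<\gamma_n$, we declare $n\in L$ and $\rho_n=|n|_w$. Otherwise we declare $n\notin L$ and $\rho_n=0$.
\item If $s_n[\rho]$ is a node of $T_z(\rho_{k_n})$, then $r_n$ is its rank in this tree. Otherwise we put $r_n=0$.
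\end{itemize}
The last clause only refers to $\rho_0,\dots,\rho_n$. No instance of~(1) is violated, because of $\gamma_0>\dots>\gamma_n$. Requirements~(2) and~(3) hold by the second clause, and~(4) holds because ranks decrease along extensions. Hence $t_{n+1}$ is a node of~$D(\Omega)$.

All ordinals in $t_n$ lie below $\gamma_n$, by condition~(ii) of Definition~\ref{def:collapse}. We also have $\rho_n<\gamma_n$ by construction. In particular we get $\rho_{k_n}<\gamma_n$, so that $\gamma_n\in\Cl(z)$ yields
\begin{equation*}
r_n\leq F_z(\rho_{k_n})<\gamma_n.
\end{equation*}
So the support of $t_{n+1}$ lies below $\vartheta_C(t_n)$. As $t_{n+1}$ precedes $t_n$ in the Kleene-Brouwer order, condition~(i) of Definition~\ref{def:collapse} gives $\gamma_{n+1}<\gamma_n$.
\end{proof}

\section{Collapsing and determinacy}\label{sect:determinacy}

In this section we use a game to bring an arbitrary functional within the reach of Proposition~\ref{prop:search}. Two classical results will be needed. The first is $\boldsymbol\Sigma^1_1$-boundedness: in an analytic family of well-orders or well-founded trees on a countable set, the order types or ranks are bounded below~$\Omega$ (see~\cite{kechris}). The second is the strong partition property.

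\begin{theorem}[$\ad$; D.~Martin, see~\cite{jackson}]\label{thm:martin}
Given any property of clubs, either the property or its negation holds for almost all~$C$.
\end{theorem}

The usual formulation speaks about increasing functions $\Omega\to\Omega$ that are everywhere discontinuous and have uniform cofinality~$\omega$. These are precisely the enumerations of the isolated points in clubs of the correct type.

Let us record some elementary facts. For any club $C_0$, the club $\Lim(C_0)$ has the correct type. Indeed, each of its isolated points is the supremum of those $\omega$ many elements of $C_0$ that follow the previous limit point (or begin~$C_0$). The correct type is preserved when we pass to a tail $C_{>\beta}$, and when we add or remove an isolated point. Furthermore, given any club $C\subseteq C_0$ and any $\alpha<\Omega$, countable choice shows that
\begin{equation}\tag{$\dagger$}\label{eq:completion}
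(C\cap(\alpha+1))\cup\Lim(C_0)_{>\alpha}
\end{equation}
is a subclub of $C_0$ that has the correct type. So the type imposes no restriction on countable initial segments.

Countably many clubs have a club as their intersection. By Theorem~\ref{thm:martin} it follows that a map with countably many values is constant for almost all~$C$. We write $\Phi<\Psi$ if $\Phi(C)<\Psi(C)$ holds for almost all~$C$, and we identify functionals that agree for almost all~$C$. By dependent choice, this yields the well-order $\F$ from the introduction.

We say that a code $z$ \emph{dominates} $h:\Omega\to\Omega$ if $z$ is total and $F_z(\beta)\geq h(\beta)$ holds for all infinite $\beta<\Omega$. The next result is due to Solovay and K.~Kunen (see~\cite{jackson}). We include the proof because we need it for our particular codes.

\begin{lemma}[$\ad$]\label{lem:kunen}
Every function $h:\Omega\to\Omega$ is dominated by a code.
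\end{lemma}
\begin{proof}
Let players I and II produce linear orders $v$ and $u$ on~$\mathbb N$. Player~II wins if $v$ is ill-founded, or if both orders are well-founded with $|u|\geq h(|v|)$. A winning strategy for~I would produce an analytic family of well-orders. Their types would be bounded by some $\delta<\Omega$, so that II could win with an order of type at least $\sup_{\beta\leq\delta}h(\beta)$. Hence II has a winning strategy $v\mapsto u(v)$.

Let $T_z(Y)$ be the search tree for an order $v$, numbers $m_n$ and elements $\rho_n\in Y$, where we require $m_{n+1}<_{u(v)}m_n$ and that $n<_vn'$ implies $\rho_n<\rho_{n'}$ (the second component from $Y$ is not used). A branch over a well-order would make $v$ well-founded and $u(v)$ ill-founded. So $z$ is total. For infinite $\beta<\Omega$, pick a $v$ with an isomorphism $n\mapsto\rho_n$ onto~$\beta$. Together with these data, each finite descending sequence in $u(v)$ determines a node of~$T_z(\beta)$. This yields $F_z(\beta)\geq|u(v)|\geq h(\beta)$.
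\end{proof}

We come to the boundedness theorem on which the rest of the paper relies.

\begin{theorem}[$\ad$]\label{thm:bounded}
For every functional $\Phi$ there is a dilator $D$ such that $\Phi(C)<\min C^D$ holds for almost all~$C$.
\end{theorem}
\begin{proof}
Consider the game in which player~I produces a code $z_0$ and a linear order $w$ on~$\mathbb N$, while player~II produces a code~$z_1$. We say that I is sound at $\beta<\Omega$ if $F_{z_0}(\beta)<\infty$ and $w$ is $\beta$-sound. Player~II is sound at $\beta$ if $F_{z_1}(\beta)<\infty$. A player who is sound at $\beta$ is sound at all smaller ordinals.

If there is an ordinal at which some player is not sound, we look at the least one. Player~I loses if he is not sound at this ordinal, and otherwise II loses. If both players are sound everywhere, then both codes are total and $w$ is a well-order. In this case, I wins precisely if we have
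\begin{equation*}
|w|>\Phi\bigl(\Lim(\Cl(z_0)\cap\Cl(z_1))\bigr).
\end{equation*}

We first show that a winning strategy for either player gives rise to a function $h:\Omega\to\Omega$ with the following property:
\begin{quote}
If the opponent is sound everywhere and his code $z$ dominates~$h$, then the reply of the strategy is sound everywhere and its code $z'$ satisfies $\Cl(z)\subseteq\Cl(z')$.
\end{quote}
For $\beta,\gamma<\Omega$, consider the plays of the opponent that are sound at $\beta$ and satisfy $F_z(\beta)\leq\gamma$. They form an analytic set, since an order is $\beta$-sound precisely if it embeds into $\beta$ or has an initial segment of type $\beta+1$. The reply to any such play must be sound at~$\beta$, or else the strategy would lose. By $\boldsymbol\Sigma^1_1$-boundedness, the values $F_{z'}(\beta)$ for these replies have a supremum $G(\beta,\gamma)<\Omega$. Put
\begin{equation*}
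h(\beta)=\sup\{G(\beta_0,\beta_1)\,|\,\beta_0,\beta_1\leq\beta\}.
\end{equation*}
Now assume that the opponent is sound everywhere and that $z$ dominates~$h$. For $\beta<\gamma\in\Cl(z)$ we have $\beta':=\max\{\beta,F_z(\beta),\omega\}<\gamma$ and hence
\begin{equation*}
F_{z'}(\beta)\leq G(\beta,F_z(\beta))\leq h(\beta')\leq F_z(\beta')<\gamma.
\end{equation*}
This shows $\gamma\in\Cl(z')$, as claimed.

It follows that II has no winning strategy. Otherwise, let $h$ be the associated function and use Lemma~\ref{lem:kunen} to find a code $z_0$ that dominates it. Let I play $z_0$ together with a well-order $w$ such that $|w|>\Phi(\Lim(\Cl(z_0)))$. The reply $z_1$ may depend on~$w$, but it always satisfies $\Cl(z_0)\cap\Cl(z_1)=\Cl(z_0)$. So I wins this play.

By determinacy, I has a winning strategy. Let $h$ be the associated function, and write $w(z)$ for the order that the strategy produces when II plays~$z$. The map $z\mapsto w(z)$ is continuous. If II is sound at all $\beta'<\beta$, then I is sound at~$\beta$, because he would lose otherwise. So Proposition~\ref{prop:search} applies and yields a dilator~$D$.

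Let $C_0$ be an arbitrary club. Pick a code $z$ that dominates both $h$ and the function $\beta\mapsto\min(C_0)_{>\beta}$. Then $C:=\Lim(\Cl(z))$ is a subclub of $C_0$ that has the correct type. If II plays~$z$, then the winning condition for I is evaluated at this club~$C$. We obtain
\begin{equation*}
\Phi(C)<|w(z)|<\min C^D.
\end{equation*}
As $C_0$ was arbitrary, it is not the case that $\Phi(C)\geq\min C^D$ holds for almost all~$C$. We conclude by Theorem~\ref{thm:martin}.
\end{proof}

\section{Collapsing and the strong partition measure}\label{sect:terms}

The goal of this section is to prove Theorems~\ref{thm:terms} and~\ref{thm:ultrapower}. Let $\Pt\subseteq\F$ consist of the functionals $\Phi$ with $\Phi(C)\in C$ for almost all~$C$. We establish the first theorem together with two further statements, which keep the induction going.

\begin{theorem}[$\ad$]\label{thm:normal-form}
Every functional $\Phi$ has the following properties:
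\begin{enumerate}[label=(\alph*)]
\item It agrees with a collapsing term for almost all~$C$.
\item There are $n\geq0$, a function $g:\Omega^n\to\Omega$ and $\Psi_1,\dots,\Psi_n\in\Pt$ with $\Psi_i\leq\Phi$, such that $\Phi(C)=g(\Psi_1(C),\dots,\Psi_n(C))$ holds for almost all~$C$.
\item There is a club $C_0$ such that all clubs $C,C'\subseteq C_0$ of the correct type satisfy
\begin{equation*}
C\cap(\Phi(C)+1)=C'\cap(\Phi(C)+1)\quad\Rightarrow\quad\Phi(C')=\Phi(C).
\end{equation*}
\end{enumerate}
\end{theorem}
\begin{proof}
The three properties depend only on the class of $\Phi$ in~$\F$, so that we can argue by induction along this well-order. The case of $\Phi=0$ is trivial.

Let us now assume $\Phi\in\Pt$, which makes~(b) immediate. Take a dilator $D$ as in Theorem~\ref{thm:bounded}. For almost all $C$ we have $\Phi(C)\in C\backslash C^D$. By Lemma~\ref{lem:theta}(b), the ordinal $\Phi(C)$ is then the collapse of a canonically chosen element of~$D(\Phi(C))$. The symbol of this element is constant for almost all~$C$. We thus get a symbol $\sigma$ and functionals $\Phi_1,\dots,\Phi_n<\Phi$ with
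\begin{equation}\label{eq:collapse-case}
\Phi(C)=\vartheta^D_C(\sigma(\Phi_1(C),\dots,\Phi_n(C)))\qquad\text{for almost all }C.
\end{equation}
Now~(a) follows from the induction hypothesis. Concerning~(c), assume that $C$ and $C'$ lie in a sufficiently thin club and agree up to~$\Phi(C)$. The induction hypothesis yields $\Phi_i(C')=\Phi_i(C)$, and we get $\Phi(C')=\Phi(C)$ by Lemma~\ref{lem:theta}(c).

In the remaining case, we have $0<\Phi(C)\notin C$ for almost all~$C$. Put
\begin{equation*}
\Psi(C)=\sup(C\cap\Phi(C))\qquad\text{and}\qquad\nu(C)=\min C_{>\Psi(C)},
\end{equation*}
with $\sup\emptyset=0$. Since $C$ is closed, we have
\begin{equation}\label{eq:gap}
\Psi(C)<\Phi(C)<\nu(C)
\end{equation}
for almost all~$C$. In particular the induction hypothesis applies to~$\Psi$. We claim that there is a function $h:\Omega\to\Omega$ with $\Phi(C)<h(\Psi(C))$ for almost all~$C$.

To see this, note that $\nu(C)$ is isolated in $C$ and consider the property
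\begin{equation}\label{eq:partition}
\Phi(C\backslash\{\nu(C)\})<\nu(C).
\end{equation}
Let $C_1$ be a club such that~(\ref{eq:partition}) has the same truth value for all its subclubs of the correct type. We may assume that these satisfy~(\ref{eq:gap}), and that $C_1$ witnesses~(c) for~$\Psi$. Consider a club $E\subseteq\Lim(C_1)$ of the correct type and any $\delta\in C_1$ with $\Psi(E)<\delta<\nu(E)$. For $C=E\cup\{\delta\}$ we get $\Psi(C)=\Psi(E)$ by~(c), and hence $\nu(C)=\delta$. So for this~$C$, statement~(\ref{eq:partition}) says $\Phi(E)<\delta$. As $\nu(E)>\Phi(E)$ is a limit point of~$C_1$, we can choose $\delta$ so as to make this true. By the choice of~$C_1$, it is then true for every admissible~$\delta$. Taking the least one, we obtain $\Phi(E)<h(\Psi(E))$ for $h(\gamma)=\min(C_1)_{>\gamma}$. This proves the claim.

The value $\Psi(C)$ is zero or infinite. Let $z$ dominate~$h$, and let $D$ be the ordered sum of the constant dilator $h(0)$ and~$T_z$. We then have $\Phi(C)<|D(\Psi(C))|$ for almost all~$C$. Thus $\Phi(C)$ is the position of a unique element of $D(\Psi(C))$. Once again the symbol can be fixed, which yields functionals $\Phi_1,\dots,\Phi_n<\Psi$ with
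\begin{equation*}
\Phi(C)=|\sigma(\Phi_1(C),\dots,\Phi_n(C))|^D_{\Psi(C)}\qquad\text{for almost all }C.
\end{equation*}
So $\Phi$ results from $\Psi,\Phi_1,\dots,\Phi_n<\Phi$ by a function that does not depend on~$C$. It inherits (a), (b) and~(c) from these functionals.
\end{proof}

Any $\Psi\in\Pt$ satisfies $\Psi(C)\geq\min C$ for almost all~$C$. Hence part~(b) includes the following known fact.

\begin{corollary}[$\ad$]\label{cor:regressive}
If $\Phi(C)<\min C$ holds for almost all~$C$, then $\Phi$ is constant for almost all~$C$.
\end{corollary}

\begin{remark}
Suppose that $\Phi$ is defined on all clubs and that each value is determined by a countable initial segment of the argument. Collapsing terms have the same property, by Lemma~\ref{lem:theta}(c). In view of~(\ref{eq:completion}), the equation in Theorem~\ref{thm:terms} then holds for all subclubs of some club, regardless of their type.
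\end{remark}

We now turn to the order type of~$\F$. By~(\ref{eq:completion}), any increasing tuple from a club $C_0$ is an initial segment of a subclub of the correct type. So Theorem~\ref{thm:martin} shows that any property of increasing $n$-tuples has a fixed truth value on the tuples from some club. Similarly, Corollary~\ref{cor:regressive} shows that any regressive function on a club is constant on a subclub.

For a linear order $Y$, consider formal expressions $g(\vec y)$ with $g:\Omega^n\to\Omega$ and $y_1<_Y\dots<_Yy_n$. We declare $g(\vec y)\leq g'(\vec y\,')$ if there is a club $C_0$ such that we have $g(e(\vec y))\leq g'(e(\vec y\,'))$ for all order embeddings $e$ of the finitely many arguments into~$C_0$. This is a linear preorder, and $U(Y)$ is its quotient. Assume that $g(\vec y)$ and $g'(\vec y\,')$ are identified and that $y_i$ does not occur in~$\vec y\,'$. On the limit points of a witnessing club, $g$ is then independent of its $i$-th argument, so that the latter can be omitted. Hence each element of $U(Y)$ has a least set of arguments, its support. In this way $U$ becomes a denotation system with uncountably many symbols. The same holds for
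\begin{equation*}
V(Y):=U(Y+1),
\end{equation*}
where the additional top element $*$ does not count towards supports.

\begin{proof}[Proof of Theorem~\ref{thm:ultrapower}]
We have $\Pt\subseteq\F$. Conversely, we get an embedding of $\F$ into $\Pt$ if we send $\Phi$ to the functional that picks the $\Phi(C)$-th element of~$C$. So the two well-orders are isomorphic, and it suffices to prove the theorem for~$\Pt$.

Given $\Psi_1<\dots<\Psi_n$ in $\Pt$ and a club~$C_0$, the values $\Psi_i(C)$ form an increasing tuple from $C_0$ for almost all~$C$. Hence we get an embedding of $U(\Pt)$ into $\F$ if we send $g(\Psi_1,\dots,\Psi_n)$ to $C\mapsto g(\Psi_1(C),\dots,\Psi_n(C))$. It is surjective by Theorem~\ref{thm:normal-form}(b), and we use it to identify $U(\Pt)$ with~$\F$. For $\Phi\in\F$ and $\Theta\in\Pt$ we have
\begin{equation}\label{eq:support}
\Phi<\Theta\quad\Leftrightarrow\quad\Psi<\Theta\text{ for all }\Psi\in\supp^U(\Phi).
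\end{equation}
The implication from left to right holds by Theorem~\ref{thm:normal-form}(b). The converse holds because $\Theta(C)$ is closed under a given function~$g$, for almost all~$C$.

Our next task is to cover $V(\Pt)$ by dilators. For a dilator $D$ and a suborder $Y\subseteq\Pt$, we define $\iota_D:D(U(Y))\to V(Y)$ by
\begin{equation*}
\iota_D(\sigma(g_1(\vec y),\dots,g_k(\vec y)))=h(\vec y,*)\quad\text{with}\quad h(\vec\beta,\gamma)=|\sigma(g_1(\vec\beta),\dots,g_k(\vec\beta))|^D_\gamma.
\end{equation*}
The right side is meaningful for all increasing tuples from some club, and $\iota_D$ is an order embedding. Let us show that its range is the initial segment below $d(*)$, where $d(\gamma)=|D(\gamma)|$. Clearly all values lie in this segment. Given $h(\vec y,*)<d(*)$, we find a symbol $\sigma$ and a club on which we have
\begin{equation*}
h(\vec\beta,\gamma)=|\sigma(\delta_1(\vec\beta,\gamma),\dots,\delta_k(\vec\beta,\gamma))|^D_\gamma\quad\text{with}\quad\delta_j(\vec\beta,\gamma)<\gamma.
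\end{equation*}
For fixed $\vec\beta$, the regressive function $\delta_j(\vec\beta,\cdot)$ has a constant value $g_j(\vec\beta)$ on a club. The equation $\delta_j(\vec\beta,\gamma)=g_j(\vec\beta)$ holds for some tuple from any given club, and hence for all tuples from some club. So $h(\vec y,*)$ lies in the range of~$\iota_D$.

The maps $\iota_D$ for different $Y$ are compatible. By the description of their ranges, an element $\tau\in D(\F)$ satisfies $\iota_D(\tau)\in V(Y)$ precisely if $\tau\in D(U(Y))$. Together with~(\ref{eq:support}), we see that the support of $\iota_D(\tau)$ lies below $\Theta\in\Pt$ precisely if all arguments of $\tau$ lie below~$\Theta$. Furthermore, any $h(\vec y,*)\in V(\Pt)$ is in the range of some~$\iota_D$, by Lemma~\ref{lem:kunen} applied to $\gamma\mapsto\sup\{h(\vec\beta,\gamma)+1\,|\,\vec\beta<\gamma\}$. In particular $V(\Pt)$ is a union of well-ordered initial segments, and hence a well-order.

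For $\tau=\sigma(\Phi_1,\dots,\Phi_k)\in D(\F)$, we put $\tau(C)=\sigma(\Phi_1(C),\dots,\Phi_k(C))$ and define $\Theta_D(\tau)\in\Pt$ as the functional $C\mapsto\vartheta^D_C(\tau(C))$. We claim that $\Theta_D(\tau)$ is the least $\Theta\in\Pt$ with the following properties:
\begin{itemize}
\item all arguments of $\tau$ lie below $\Theta$,
\item we have $\Theta_D(\tau')<\Theta$ for any $\tau'<\tau$ with arguments below~$\Theta$.
\end{itemize}
It has these properties because each $\vartheta^D_C$ is a Bachmann-Howard collapse. Now assume that $\Theta\in\Pt$ has the first property and lies below~$\Theta_D(\tau)$. By~(\ref{eq:theta}), almost all $C$ admit a least $\tau_C<\tau(C)$ in $D(\Theta(C))$ with $\vartheta^D_C(\tau_C)\geq\Theta(C)$. After fixing the symbol, we find a $\tau'\in D(\F)$ with $\tau'(C)=\tau_C$ for almost all~$C$. This $\tau'$ refutes the second property.

In analogy with~(\ref{eq:theta}), we now define $\vartheta:V(\Pt)\to\Pt$ by recursion. Let $\vartheta(\tau)$ be the least $\Theta\in\Pt$ above the support of~$\tau$ such that $\vartheta(\tau')<\Theta$ holds for all $\tau'<\tau$ with support below~$\Theta$. By the previous two paragraphs, an induction along $D(\F)$ shows that $\vartheta(\iota_D(\tau))$ is defined and equal to~$\Theta_D(\tau)$. So $\vartheta$ is defined everywhere, and it is a Bachmann-Howard collapse by construction. It is surjective due to~(\ref{eq:collapse-case}). Like any Bachmann-Howard collapse it is injective, since $\tau'<\tau$ and $\vartheta(\tau')=\vartheta(\tau)$ would contradict the conjunction of~(i) and~(ii) in Definition~\ref{def:collapse}.

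Minimality follows by a standard argument (cf.~\cite{freund-categorical}). Given a Bachmann-Howard collapse $\vartheta':V(Y)\to Y$, we define $f:\Pt\to Y$ by the recursion
\begin{equation*}
f(\vartheta(\tau))=\vartheta'(\tau^f),
\end{equation*}
where $\tau^f$ results from $\tau$ when $f$ is applied to the elements of the support. Consider $\Theta=\vartheta(\tau)$ and assume inductively that $f$ is an embedding below~$\Theta$, so that $f(\Theta)$ is defined. We show $f(\Psi)<f(\Theta)$ by side induction on $\Psi=\vartheta(\tau')<\Theta$. If $\tau'<\tau$, then we have $(\tau')^f<\tau^f$. The side induction hypothesis places the support of $(\tau')^f$ below $f(\Theta)$, so that condition~(i) for $\vartheta'$ gives the claim. If $\tau<\tau'$, then condition~(i) for $\vartheta$ yields a $\Psi'\in\supp(\tau)$ with $\Psi\leq\Psi'$. We get $f(\Psi)\leq f(\Psi')<f(\Theta)$ by condition~(ii) for~$\vartheta'$.
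\end{proof}

\section{Collapsing and derivatives}\label{sect:derivatives}

It remains to classify the derivatives. To a derivative $\partial$ we associate the functional $\Phi_\partial\in\Pt$ with
\begin{equation*}
\Phi_\partial(C)=\min\partial C.
\end{equation*}
Locality yields $\partial(C_{>\beta})=(\partial C)_{>\beta}$. So we have $\Phi_\partial(C_{>\beta})=\Phi_\partial(C)$ for all $\beta<\Phi_\partial(C)$. The next lemma shows that $\partial$ is determined by~$\Phi_\partial$, up to equivalence.

\begin{lemma}[$\ad$]\label{lem:compare}
We have $\partial\leq\partial'$ precisely if $\Phi_\partial\leq\Phi_{\partial'}$. In case $\Phi_\partial<\Phi_{\partial'}$, we even have $\Lim\circ\,\partial\leq\partial'$.
\end{lemma}
\begin{proof}
Clearly $\partial\leq\partial'$ implies $\Phi_\partial\leq\Phi_{\partial'}$. For the converse, let $C_0$ witness the latter inequality. Consider a club $C\subseteq C_0$ and ordinals $\beta<\alpha\in\partial'C$. By~(\ref{eq:completion}), the set $C\cap(\beta,\alpha]$ is an initial segment of a club $E\subseteq C_0$ of the correct type. Locality gives $\alpha\in\partial'E$ and hence $\min\partial E\leq\alpha$. By locality again, $\min\partial E$ is an element of $\partial C\cap(\beta,\alpha]$. As $\beta$ was arbitrary and $\partial C$ is closed, we get $\alpha\in\partial C$. If $C_0$ witnesses $\Phi_\partial<\Phi_{\partial'}$, then we always have $\min\partial E<\alpha$, so that $\alpha$ is a limit point of~$\partial C$.
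\end{proof}

The following observation will allow us to eliminate nested collapses.

\begin{lemma}[$\ad$]\label{lem:tail}
Consider a derivative $\partial$ and a functional~$\Psi$. Assume that almost all $C$ admit an ordinal $\delta<\Phi_\partial(C)$ with $\Psi(C_{>\beta})=\delta$ for all sufficiently large $\beta<\Phi_\partial(C)$. Then $\Psi$ is constant for almost all~$C$.
\end{lemma}
\begin{proof}
Any club has a subclub $C$ of the correct type that admits such a~$\delta$. For large $\beta<\Phi_\partial(C)$, the tail $E=C_{>\beta}$ satisfies $\Psi(E)=\delta<\min E$. By Theorem~\ref{thm:martin} this inequality must hold for almost all~$E$, and Corollary~\ref{cor:regressive} applies.
\end{proof}

\begin{lemma}[$\ad$]\label{lem:single}
Assume that $\Phi_\partial(C)<\min C^D$ holds for almost all~$C$. Then there is a fixed $\sigma\in D(\Omega)$ with $\Phi_\partial(C)=\vartheta^D_C(\sigma)$ for almost all~$C$.
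\end{lemma}
\begin{proof}
For almost all~$C$, Lemma~\ref{lem:theta}(b) yields $\Phi_\partial(C)=\vartheta_C(\sigma_C)$, where $\sigma_C$ is the least element of $D(\Phi_\partial(C))$ whose collapse is at least~$\Phi_\partial(C)$. We may assume that the symbol of $\sigma_C$ does not depend on~$C$. Now fix $C$ and let $\beta$ increase towards $\alpha=\Phi_\partial(C)$. The value $\Phi_\partial(C_{>\beta})=\alpha$ does not change, while $\vartheta_{C_{>\beta}}$ increases weakly at each argument, by Lemma~\ref{lem:theta}(a). Hence $\sigma_{C_{>\beta}}$ decreases weakly in the well-order $D(\alpha)$ and is eventually constant. By Lemma~\ref{lem:tail}, each argument of $\sigma_C$ is constant for almost all~$C$.
\end{proof}

Let us also describe the hierarchy of derivatives from below. Given a well-order $\prec$ with underlying set~$\Omega$, we use recursion along $\prec$ to define
\begin{equation*}
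\partial^bC=\{\alpha\in C\,|\,\alpha\in\Lim(\partial^aC)\text{ for all }a\prec b\text{ with }a<\alpha\}.
\end{equation*}
This is a diagonal intersection of clubs, and it is local by induction. So each $\partial^b$ is a derivative. By Lemma~\ref{lem:compare} the derivatives are well-ordered up to equivalence, which allows us to speak of their rank.

\begin{proposition}[$\ad$]\label{prop:hierarchy}
The rank of $\partial^b$ is the position of $b$ in~$\prec$.
\end{proposition}
\begin{proof}
It suffices to show that $\partial^b$ is the least derivative strictly above all $\partial^a$ with $a\prec b$. It is strictly above them, as we have $\partial^bC\subseteq\Lim(\partial^aC)$ when $\min C>a$. Aiming at a contradiction, assume $\partial^a<\partial<\partial^b$ for all $a\prec b$. For almost all~$C$, the ordinal $\alpha=\Phi_\partial(C)\in C$ does not lie in~$\partial^bC$. Hence there is a least ordinal $a(C)<\alpha$ with $a(C)\prec b$ and $\alpha\notin\Lim(\partial^{a(C)}C)$. By locality we have $a(C_{>\beta})=a(C)$ for all $\beta<\alpha$. So Lemma~\ref{lem:tail} shows that $a(C)$ has a constant value $a\prec b$ for almost all~$C$. But then $\Lim\circ\,\partial^a\leq\partial$ fails, against Lemma~\ref{lem:compare}.
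\end{proof}

We have collected everything that is needed for the classification.

\begin{proof}[Proof of Theorem~\ref{thm:derivatives}]
For part~(a), consider a derivative~$\partial$. Theorem~\ref{thm:bounded} and Lemma~\ref{lem:single} provide a dilator $D$ and a $\sigma\in D(\Omega)$ with $\min\partial C=\vartheta^D_C(\sigma)$ for almost all~$C$. Pick $\delta<\Omega$ with $\sigma\in D(\delta)$ and define a dilator $E$ by
\begin{equation*}
E(Y)=\{\tau\in D(\delta+Y)\,|\,\tau<\sigma\},
\end{equation*}
where the arguments from $\delta$ are regarded as part of the symbol. If $\min C>\delta$, then every $\gamma\in C$ satisfies $\delta+\gamma=\gamma$. So the isomorphism $\delta+\Omega\cong\Omega$ identifies $E(\gamma)$ with the part of $D(\gamma)$ below~$\sigma$. Under this identification, the recursions~(\ref{eq:theta}) for $E$ and $D$ coincide, and we get $\vartheta^D_C(\sigma)=\min C^E$. Hence there is a club $C_0$ such that
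\begin{equation}\label{eq:minima}
\min\partial C=\min C^E
\end{equation}
holds for all clubs $C\subseteq C_0$ of the correct type. Both sides are determined by a countable initial segment of~$C$. In view of~(\ref{eq:completion}), the equation thus holds for all clubs $C\subseteq C_0$.

Let us deduce $\partial C=\partial_EC$ for any such~$C$. Given $\alpha\in\partial_EC$ and $\beta<\alpha$, we have $\alpha\in(C_{>\beta})^E$. By~(\ref{eq:minima}) for $C_{>\beta}$, the set $\partial C$ meets $(\beta,\alpha]$. As $\partial C$ is closed, we obtain $\alpha\in\partial C$. Conversely, assume $\alpha\in\partial C$ and $\beta<\alpha$. For any $\beta'$ with $\beta\leq\beta'<\alpha$, equation~(\ref{eq:minima}) shows that $(C_{>\beta'})^E$ meets $(\beta',\alpha]$. Lemma~\ref{lem:theta}(a) yields $(C_{>\beta'})^E\subseteq(C_{>\beta})^E$. Since the last set is closed, it contains~$\alpha$. This establishes $\alpha\in\partial_EC$.

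Concerning part~(b), the identity is clearly least. Lemma~\ref{lem:compare} shows that the derivatives are well-ordered up to equivalence and that $\Lim\circ\,\partial$ is the successor of~$\partial$. By Proposition~\ref{prop:hierarchy}, every ordinal below $\omega_2$ occurs as a rank. To see that no other ranks occur, fix a derivative $\partial'$ and let $D$ bound $\Phi_{\partial'}$ as in Theorem~\ref{thm:bounded}. For each $\partial\leq\partial'$, take the least $\sigma\in D(\Omega)$ that satisfies the conclusion of Lemma~\ref{lem:single}. This element determines $\Phi_\partial$ and hence the equivalence class of~$\partial$. As $D(\Omega)$ has cardinality at most~$\aleph_1$, the rank of $\partial'$ lies below~$\omega_2$.
\end{proof}

\begin{remark}
The classification is incompatible with the axiom of choice. Indeed, any $S\subseteq\Omega$ gives rise to the derivative
\begin{equation*}
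C\mapsto\Lim(\Lim(C))\cup(S\cap\Lim(C)).
\end{equation*}
If $S$ and its complement are stationary, then any club has subclubs whose first limit point lies in $S$, and others for which it does not. So the derivatives that belong to $S$ and to $\Omega\backslash S$ are incomparable.
\end{remark}

For definable derivatives, the result survives in the presence of choice. Let us call $\partial$ definable if the set of pairs $(\alpha,C\cap(\alpha+1))$ with $\alpha\in\partial C$ belongs to $L(\mathbb R)$. This includes all derivatives for which that set is projective in the codes. By work of Martin, Steel and W.~H.~Woodin, determinacy holds in $L(\mathbb R)$ if there are infinitely many Woodin cardinals with a measurable cardinal above them (see~\cite{neeman}).

\begin{corollary}[$\mathbf{ZFC}$]\label{cor:zfc}
Assume that $\mathbf{AD}$ holds in $L(\mathbb R)$. Then every definable derivative is equivalent to $\partial_D$ for some dilator~$D$. Up to equivalence, the definable derivatives are well-ordered by~$\leq$, and the successor of $\partial$ is $\Lim\circ\,\partial$.
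\end{corollary}
\begin{proof}
The model $L(\mathbb R)$ satisfies $\mathbf{DC}$, computes $\omega_1$ correctly and contains all countable subsets of~$\Omega$. A definable derivative restricts to a derivative in this model, and the definitions of dilators and of $\partial_D$ are absolute. Suppose that $C_0$ witnesses $\partial\leq\partial'$ in $L(\mathbb R)$. For any club $C\subseteq C_0$ and any $\alpha<\Omega$, the club~(\ref{eq:completion}) lies in $L(\mathbb R)$ and agrees with $C$ up to~$\alpha$. By locality, $\alpha\in\partial'C$ implies $\alpha\in\partial C$. So $\partial\leq\partial'$ holds in the full universe. Strict inequalities transfer as well, because they amount to $\Lim\circ\,\partial\leq\partial'$. It remains to apply Theorem~\ref{thm:derivatives} in~$L(\mathbb R)$.
\end{proof}

\end{document}
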